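\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\matn}{\mathcal{N}}
\newcommand{\matx}{\mathcal{X}}
\newcommand{\matd}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the dispersion theorem for coherent multiple-antenna block-fading channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins and Polyanskiy found the dispersion of the multiple-antenna channel with isotropic block fading known to the receiver. Their proof is long, and its converse half covers only codes whose peak amplitude over $n$ blocks is $o(n^{1/4})$. This paper gives a short, self-contained proof of their theorem, in which the restriction on the peak is no longer needed. Achievability follows from Feinstein's construction and the two-dimensional central limit theorem. The converse uses a single auxiliary output distribution: a countable mixture of bounded perturbations of the optimal one, each given a slightly heavier tail. Neither half requires a formula for the conditional variance of the information density, a third-moment estimate, or the correlation structure of the optimal inputs. The closed form of the dispersion is obtained separately from the law of total variance.
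\end{abstract}

\section{Introduction}

Let $M^*(n,\epsilon)$ be the largest number of messages that $n$ uses of a channel can carry with error probability $\epsilon$. For many channels,
\begin{equation}\label{eq:normal}
\log M^*(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+o(\sqrt n),
\end{equation}
where $C$ is the capacity, $V$ is the dispersion and $Q$ is the tail function of the standard normal law~\cite{Strassen,Hayashi,PPV}.

We are concerned with the multiple-antenna block-fading channel whose state is known at the receiver. Its capacity is due to Telatar~\cite{Telatar}, and the single-antenna dispersion to Polyanskiy and Verd\'u~\cite{PV}. Collins and Polyanskiy~\cite{CP} established~\eqref{eq:normal} for arbitrary numbers of antennas, with a peak constraint in the converse, and left the removal of that constraint open. The case is delicate because the law of the information density changes from one codeword to another, even at equal energy. For this reason the result of Kostina and Verd\'u for abstract alphabets~\cite{KV} does not apply. In addition, there may be many optimal input distributions, with different variances.

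The proof in~\cite{CP} computes the conditional variance exactly, using fourth moments of the Haar measure, and bounds a Berry--Esseen ratio. Achievability then goes through the $\kappa\beta$ bound and a divergence estimate for inputs rescaled to the power sphere. The converse splits the code in two and analyzes, for one part, the optimal output of a variance-constrained channel, which has no explicit form. The proof below dispenses with all of these steps. We know of no other proof of the general theorem, and of no earlier one without the peak constraint.

Most of our tools have a history. The two non-asymptotic bounds are those of Feinstein~\cite{Feinstein,Thomasian} and Wolfowitz~\cite{Wolfowitz}. Restricting an i.i.d.\ input to a thin shell is classical~\cite{Gallager}; see~\cite[Sec.~III]{YCDPP} for the accompanying change of measure. Subtracting a multiple of the energy from the information density is the tilting of~\cite{KV}. Mixtures of product distributions were used in converses for finite alphabets by Hayashi~\cite{Hayashi} and by Tomamichel and Tan~\cite{TT}, and auxiliary outputs with deliberately chosen tails are familiar from duality bounds on capacity~\cite{LM}. Weak compactness and semicontinuity of the variance are used as in~\cite[Lemma~20]{CP}. What we add is the particular auxiliary distribution~\eqref{eq:rho}, together with a pointwise inequality (Lemma~\ref{lem:peak}) that replaces each high-energy block by zero.

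Section~\ref{sec:main} sets up the model and states the results, and Section~\ref{sec:prelim} collects the preliminary lemmas. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the two halves of the coding theorem. Section~\ref{sec:formula} evaluates the dispersion, and Section~\ref{sec:disc} compares the argument with that of~\cite{CP}.

\section{Main Results}\label{sec:main}

\subsection{Channel Model}

Fix integers $n_t,n_r,T\ge1$ and a power $P>0$. Logarithms are natural, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product. In block $j=1,\dots,n$ the input $X_j\in\R^{n_t\times T}$ produces
\begin{equation}
Y_j=H_jX_j+Z_j,
\end{equation}
and the receiver sees $(Y_j,H_j)$. The entries of $Z_j\in\R^{n_r\times T}$ are i.i.d.\ $\matn(0,1)$. The matrices $H_j\in\R^{n_r\times n_t}$ are i.i.d.\ with law $P_H$, and fading, noise and input are independent. We assume that $\PP[H\ne0]>0$ and that $P_H$ is isotropic, meaning invariant under left and right multiplication by orthogonal matrices.

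An $(nT,M,\epsilon,P)$ code consists of $M$ codewords in
\[
\matx_n=\Big\{x^n:\ \sum_{j=1}^n\|x_j\|^2\le nTP\Big\}
\]
and a decoder, acting on $(Y^n,H^n)$, with average error probability at most $\epsilon$. It is a \emph{maximal-error} code if every message has error probability at most $\epsilon$.

Put
\[
s=\frac P{n_t},\qquad d=n_rT,\qquad \ell(h)=\frac T2\log\det(I+shh^T).
\]
The capacity is $C=\E[\ell(H)]/T$~\cite{Telatar}. A \emph{capacity achieving input distribution} (caid) is the law of an $X$ with $\E\|X\|^2\le TP$ and $I(X;Y,H)=TC$. Let $X^*$ have i.i.d.\ $\matn(0,s)$ entries, and let $P^*_{Y,H}$ be the output law it induces. The information density and the dispersion are
\begin{equation}\label{eq:V}
i(x;y,h)=\log\frac{\dd P_{Y,H|X=x}}{\dd P^*_{Y,H}}(y,h),\qquad
V=\inf_{\text{caids}}\frac1T\,\E\big[\Var\big(i(X;Y,H)\,\big|\,X\big)\big].
\end{equation}
Throughout, $\E[\ell(H)^2]<\infty$. By~\eqref{eq:i} below, this is exactly the condition for $C$ and $V$ to be finite.

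\subsection{Statement of Main Theorems}

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/2$. There are maximal-error $(nT,M,\epsilon,P)$ codes with
\begin{equation}\label{eq:ach}
\log M\ge nTC-\sqrt{nTV}\,Q^{-1}(\epsilon)+o(\sqrt n).
\end{equation}
Conversely, there is a sequence $\delta_n'\to0$ such that every $(nT,M,\epsilon,P)$ code satisfies
\begin{equation}\label{eq:conv}
\log M\le nTC-\sqrt{nTV}\,Q^{-1}(\epsilon)+\delta_n'\sqrt n.
\end{equation}
\end{theorem}
\begin{proof}
Take the infimum over caids in Theorem~\ref{thm:ach} to get~\eqref{eq:ach}, and let $b\uparrow Q^{-1}(\epsilon)$ in Theorem~\ref{thm:conv} to get~\eqref{eq:conv}.
\end{proof}

\begin{remark}
This contains~\cite[Theorem~1]{CP}, where~\eqref{eq:conv} is asserted for codes obeying $\max_j\|x_j\|\le\delta_nn^{1/4}$ with $\delta_n\to0$.
\end{remark}

The proof of Theorem~\ref{thm:main} never evaluates $V$. For completeness we also derive the formulas of~\cite[Theorems~2 and~3]{CP}, written as one. They involve the constant
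\begin{equation}\label{eq:a}
a=\frac1{n_t}\,\E\tr\big(H^T(I+sHH^T)^{-1}H\big)>0.
\end{equation}

\begin{theorem}\label{thm:formula}
The dispersion equals
\begin{equation}\label{eq:formula}
V=\frac1T\Var\ell(H)+aP-\frac{a^2}{4T}\sup_{\mathrm{caids}}\Var\|X\|^2.
\end{equation}
If $\PP[\rank H>1]>0$, then $\Var\|X\|^2=2TP^2/n_t$ for every caid.
\end{theorem}
\begin{proof}
See Section~\ref{sec:formula}.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

After a change of output coordinates, we prove three lemmas.
\begin{itemize}
\item Lemma~\ref{lem:caid} identifies the caids by their output.
\item Lemma~\ref{lem:clt} bounds the fluctuation of the information density and gives its normal limit.
\item Lemma~\ref{lem:oneshot} contains the two non-asymptotic coding bounds.
\end{itemize}

\subsection{Whitening the output}

Let $B=(I+sHH^T)^{-1/2}$ and $G=BH$. Then
\begin{equation}\label{eq:BG}
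B^2+sGG^T=I,\qquad \E[G^TG]=aI.
\end{equation}
For the second identity, note that replacing $H$ by $H\Theta$, with $\Theta$ orthogonal, replaces $G$ by $G\Theta$. Hence $\E[G^TG]$ commutes with every $\Theta$ and is a multiple of $I$, and~\eqref{eq:a} gives its trace. The first identity shows that $B$ and $\sqrt s\,G$ are contractions.

The receiver loses nothing by replacing $Y$ with
\[
U=BY=Gx+BZ,
\]
and we regard $(U,H)$ as the output from now on. Write $P_x$ for its law given the input $x$, and $P_\mu=\int P_x\,\mu(\dd x)$. By~\eqref{eq:BG}, the input $X^*$ induces $P^*=\matn(0,I_d)\times P_H$. Also $T\,\E\tr B^2=d-aTP$, and so
\begin{align}
\E\|U\|^2&=d+a(\|x\|^2-TP),\label{eq:U2}\\
\|U\|^2&\le\tfrac2s\|x\|^2+2\|BZ\|^2.\label{eq:Ubound}
\end{align}

Let $i(x)$ be the information density at the output produced by $x$, viewed as a function of $(H,Z)$. Given $H$, the density of $P_x$ at $U$ is $(2\pi)^{-d/2}e^{\ell(H)-\|Z\|^2/2}$. Therefore
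\begin{equation}\label{eq:i}
i(x)=\ell(H)+\tfrac12\|Gx+BZ\|^2-\tfrac12\|Z\|^2.
\end{equation}
By~\eqref{eq:U2} we can write
\begin{equation}\label{eq:J}
i(x)=TC+\tfrac a2(\|x\|^2-TP)+J(x),\qquad \E[J(x)]=0.
\end{equation}
Set $v(x)=\E[J(x)^2]$, so that $TV$ is the infimum of $\int v\,\dd\mu$ over caids $\mu$. A subscript $j$ on $i$ or $J$ means evaluation at $(H_j,Z_j)$, and $i(x^n)=\sum_ji_j(x_j)$.

\subsection{Capacity achieving input distributions}

\begin{lemma}\label{lem:caid}
A law $\mu$ is a caid if and only if $P_\mu=P^*$. In that case $X\sim\mu$ has $\E\|X\|^2=TP$ and $\E\|X\|^4<\infty$.
\end{lemma}
\begin{proof}
We use the standard identity $I(X;U,H)+D(P_\mu\|P^*)=\int D(P_x\|P^*)\,\mu(\dd x)$, see~\cite{PW}. By~\eqref{eq:J} it reads
\begin{equation}\label{eq:golden}
I(X;U,H)+D(P_\mu\|P^*)=TC+\tfrac a2(\E\|X\|^2-TP).
\end{equation}
For a caid this forces $D(P_\mu\|P^*)=0$.

Conversely, if $P_\mu=P^*$, then $\|U\|^2$ is chi-squared with $d$ degrees of freedom. By~\eqref{eq:U2}, $a(\|X\|^2-TP)=\E[\|U\|^2-d\mid X]$, which is centered and square integrable. This gives both moment claims, and then~\eqref{eq:golden} gives $I(X;U,H)=TC$.
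\end{proof}

\subsection{Fluctuation of the information density}

\begin{lemma}\label{lem:clt}\
\begin{enumerate}
\item There are a constant $\kappa$ and a square integrable $\Xi=\Xi(H,Z)$ with $|J(x)|\le\Xi+\kappa\|x\|^2$ for all $x$.
\item The function $v$ is continuous and bounded below by a constant $v_0>0$.
\item For each $n$ take inputs $x_1,\dots,x_n$, depending on $n$, with $\max_j\|x_j\|^2=o(\sqrt n)$. Let $S_n=\sum_jJ_j(x_j)$ and $\sigma_n^2=\sum_jv(x_j)$. Then $\sigma_n=o(n)$, and $S_n/\sigma_n$ converges in law to $\matn(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1. By~\eqref{eq:Ubound}--\eqref{eq:J}, we may take $\kappa=a+1/s$ and $\Xi=|\ell(H)-TC|+2\|Z\|^2+aTP$.

Part 2. Continuity follows from Part~1 by dominated convergence. Given $H$, the expression~\eqref{eq:i} is the sum of a constant, a linear form in $Z$, and $-\frac12\langle Z,(I-B^2)Z\rangle$. The linear and quadratic terms are uncorrelated, so
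\[
v(x)\ge v_0:=\tfrac T2\,\E\|I-B^2\|^2.
\]
This is positive because $B\ne I$ whenever $H\neq0$.

Part 3. Let $m_n=\kappa\max_j\|x_j\|^2=o(\sqrt n)$. By Parts~1 and~2,
\[
nv_0\le\sigma_n^2\le n\,\E(\Xi+m_n)^2=o(n^2).
\]
Fix $\eta>0$. For large $n$ we have $m_n\le\eta\sigma_n/2$. Then $|J_j(x_j)|>\eta\sigma_n$ implies $\Xi_j>\eta\sigma_n/2\ge m_n$, and hence $|J_j(x_j)|\le2\Xi_j$. Thus
\[
\frac1{\sigma_n^2}\sum_j\E\big[J_j(x_j)^2;\ |J_j(x_j)|>\eta\sigma_n\big]
\le\frac4{v_0}\,\E\big[\Xi^2;\ \Xi>\tfrac\eta2\sqrt{nv_0}\big]\to0.
\]
This is Lindeberg's condition, under which a normalized sum of independent centered variables is asymptotically standard normal~\cite[Theorem~27.2]{Billingsley}.
\end{proof}

\subsection{Non-asymptotic bounds}

The next two bounds are classical~\cite{Feinstein,Thomasian,Wolfowitz}. We prove them in the form we need. Here $P_{x^n}=\prod_jP_{x_j}$, and $P^{*n}$ is the $n$-fold product of $P^*$.

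\begin{lemma}\label{lem:oneshot}
Let $\gamma\in\R$.
\begin{enumerate}
\item Let $X^n$ be i.i.d.\ from a caid and let $F\subset\matx_n$ be measurable. There is a maximal-error $(nT,M,\epsilon,P)$ code with
\begin{equation}\label{eq:feinstein}
Me^{-\gamma}\ge\epsilon\,\PP[X^n\in F]-\PP[X^n\in F,\ i(X^n)\le\gamma].
\end{equation}
\item Let $\rho>0$ be a measurable function of the output with $\int\rho\,\dd P^{*n}\le K$. Every $(nT,M,\epsilon,P)$ code satisfies
\begin{equation}\label{eq:wolfowitz}
\frac{Ke^\gamma}M\ge\inf_{x^n\in\matx_n}\PP\big[i(x^n)-\log\rho(U^n,H^n)\le\gamma\big]-\epsilon,
\end{equation}
where $(U^n,H^n)$ is the output for the input $x^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1. Let $A(x^n)$ be the set of outputs where $\dd P_{x^n}/\dd P^{*n}>e^\gamma$, so that $P^{*n}[A(x^n)]\le e^{-\gamma}$. Choose $c_1,c_2,\ldots\in F$ in turn, subject to the decoding set $\matd_m=A(c_m)\setminus\bigcup_{l<m}\matd_l$ having $P_{c_m}[\matd_m]\ge1-\epsilon$. If this can go on forever, there is nothing to prove.

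Otherwise it stops after $M$ steps. With $\matd=\bigcup_m\matd_m$, every $x^n\in F$ then satisfies
\[
\epsilon<\PP[i(x^n)\le\gamma]+P_{x^n}[\matd].
\]
Integrate over $F$ against the law of $X^n$. By Lemma~\ref{lem:caid}, the last term contributes at most $P^{*n}[\matd]\le Me^{-\gamma}$.

Part 2. A codeword $c_m$ with decoding set $\matd_m$ has
\[
P_{c_m}[\matd_m]\le\PP[i(c_m)-\log\rho>\gamma]+e^\gamma\int_{\matd_m}\rho\,\dd P^{*n}.
\]
Average over $m$ and use the disjointness of the $\matd_m$.
\end{proof}

\section{Achievability}\label{sec:ach}

In~\eqref{eq:J}, the energy and the fluctuation $J$ are uncorrelated, hence asymptotically independent. So we can confine the energy to a shell without changing the limit law of the fluctuation.

\begin{theorem}\label{thm:ach}
Let $\mu$ be a caid and let $V'=\frac1T\int v\,\dd\mu$. There are maximal-error $(nT,M,\epsilon,P)$ codes with
\[
\log M\ge nTC-\sqrt{nTV'}\,Q^{-1}(\epsilon)+o(\sqrt n).
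\]
\end{theorem}
\begin{proof}
Let $X^n$ be i.i.d.\ from $\mu$. By Lemmas~\ref{lem:caid} and~\ref{lem:clt}, the pairs $\big(\|X_j\|^2-TP,\ J_j(X_j)\big)$ are i.i.d., centered and square integrable, and $0<V'<\infty$. The two coordinates are uncorrelated, since $\E[J_j(X_j)\mid X_j]=0$. By the central limit theorem, the sum of these pairs divided by $\sqrt n$ converges in law to a pair $(\zeta_1,\zeta_2)$ of independent centered Gaussians with $\Var\zeta_2=TV'$.

Fix $\delta>0$ and $b>Q^{-1}(\epsilon)$, and set
\[
F=\Big\{x^n:\ -\delta\sqrt n\le\sum_j\|x_j\|^2-nTP\le0\Big\},\qquad
\gamma=nTC-b\sqrt{nTV'}-\tfrac a2\delta\sqrt n.
\]
With $p=\PP[-\delta\le\zeta_1\le0]>0$, we have
\[
\PP[X^n\in F]\to p,\qquad
\PP\Big[X^n\in F,\ \sum_jJ_j(X_j)\le-b\sqrt{nTV'}\Big]\to p\,Q(b).
\]
(If $\zeta_1$ is degenerate, then $X^n\in F$ almost surely, and both limits hold with $p=1$.)

By~\eqref{eq:J}, if $X^n\in F$ and $i(X^n)\le\gamma$, then $\sum_jJ_j(X_j)\le-b\sqrt{nTV'}$. Hence~\eqref{eq:feinstein} gives
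\[
Me^{-\gamma}\ge p\,(\epsilon-Q(b))-o(1).
\]
Since $Q(b)<\epsilon$, this means $\log M\ge\gamma-O(1)$. Finally let $\delta\downarrow0$ and $b\downarrow Q^{-1}(\epsilon)$.
\end{proof}

\section{Converse}\label{sec:conv}

The choice $\rho\equiv1$ in~\eqref{eq:wolfowitz} can fail for two kinds of codewords. Those whose empirical distribution is far from every caid may have variance below $nTV$. Those with a very energetic block may violate the central limit theorem. We give $\rho$ one factor for each.

\begin{theorem}\label{thm:conv}
Let $0<b<Q^{-1}(\epsilon)$. Uniformly over all $(nT,M,\epsilon,P)$ codes,
\[
\log M\le nTC-b\sqrt{nTV}+O(1).
\]
\end{theorem}
\begin{proof}
We use two lemmas, proved at the end of the section. The first supplies countably many bounded functions that detect any departure from $P^*$.

\begin{lemma}\label{lem:tilt}
There are continuous functions $g_1\equiv1,g_2,g_3,\dots$ of $(u,h)$, with values in $[\frac12,\frac32]$ and $\int g_k\,\dd P^*=1$, such that every probability law $R\ne P^*$ has $\int\log g_k\,\dd R>0$ for some $k$.
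\end{lemma}

The second concerns the function
\[
r_n(u)=1+n^{-1-d/2}\exp\Big\{\frac{n-1}{2n}\|u\|^2\Big\}.
\]
Multiplying $\matn(0,I_d)$ by $r_n$ adds to it the measure $\frac1n\matn(0,nI_d)$, so $\int r_n\,\dd P^*=1+\frac1n$. Put $\bar x=x$ if $\|x\|^2\le n^{1/4}$, and $\bar x=0$ otherwise.

\begin{lemma}\label{lem:peak}
For all large $n$, all $x$ with $\|x\|^2\le nTP$, and every value of $(H,Z)$,
\[
i(x)-\log r_n(Gx+BZ)\le TC+\tfrac a2(\|x\|^2-TP)+J(\bar x).
\]
\end{lemma}

Now define
\begin{equation}\label{eq:rho}
\rho_n(u^n,h^n)=\sum_{k\ge1}2^{-k}\prod_{j=1}^ng_k(u_j,h_j)\,r_n(u_j).
\end{equation}
We have $\int g_kr_n\,\dd P^*=1+\int g_k(r_n-1)\,\dd P^*\le1+\frac3{2n}$, and hence $\int\rho_n\,\dd P^{*n}\le e^2$.

Keep only the $k$th term of~\eqref{eq:rho}, apply Lemma~\ref{lem:peak} in each block, and use the power constraint. For large $n$, every $x^n\in\matx_n$ and every $k$, this gives
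\begin{equation}\label{eq:key}
i(x^n)-\log\rho_n\le nTC+S_n-L_{n,k}+k\log2,
\end{equation}
where
\[
S_n=\sum_jJ_j(\bar x_j),\qquad L_{n,k}=\sum_j\log g_k(U_j,H_j).
\]
Lemma~\ref{lem:clt} applies to $S_n$, because $\|\bar x_j\|^2\le n^{1/4}$.

Let $\gamma_n=nTC-b\sqrt{nTV}$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{n\to\infty}\ \inf_{x^n\in\matx_n}\PP[i(x^n)-\log\rho_n\le\gamma_n]\ge Q(b).
\end{equation}
Since $Q(b)>\epsilon$, the claim and~\eqref{eq:wolfowitz} give $\log M\le\gamma_n+O(1)$ for all large $n$, as required. (For each of the remaining $n$, Fano's inequality bounds $M$.)

To prove~\eqref{eq:claim}, choose a sequence of blocklengths and inputs $x^n\in\matx_n$ along which the probability converges to the left side. Let $\mu_n$ and $\bar\mu_n$ be the empirical distributions of $(x_j)_{j\le n}$ and $(\bar x_j)_{j\le n}$. The $\mu_n$ have second moment at most $TP$, so they are tight, and along a subsequence they converge weakly to a probability law $\mu$~\cite[Sec.~29]{Billingsley}. At most a fraction $TPn^{-1/4}$ of the blocks have $\bar x_j\ne x_j$, so $\bar\mu_n$ has the same limit. There are two cases.

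\emph{Case 1: $P_\mu=P^*$.} By Lemma~\ref{lem:caid}, $\mu$ is a caid. Since $v$ is continuous and nonnegative, weak convergence gives
\[
\liminf\frac{\Var S_n}n=\liminf\int v\,\dd\bar\mu_n\ge\int v\,\dd\mu\ge TV.
\]
Take $k=1$ in~\eqref{eq:key}, so that $L_{n,1}=0$. The probability in~\eqref{eq:claim} is then at least $\PP[S_n\le-b\sqrt{nTV}-\log2]$. As $b>0$, Lemma~\ref{lem:clt} shows that this is at least $Q(b)-o(1)$.

\emph{Case 2: $P_\mu\ne P^*$.} By Lemma~\ref{lem:tilt}, fix $k$ with $\theta:=\int\log g_k\,\dd P_\mu>0$. The function $\psi(x)=\E\log g_k(Gx+BZ,H)$ is bounded and continuous, so
\[
\frac1n\E L_{n,k}=\int\psi\,\dd\mu_n\to\int\psi\,\dd\mu=\theta.
\]
Moreover $\Var L_{n,k}\le n$, and $\Var S_n=o(n^2)$ by Lemma~\ref{lem:clt}. By Chebyshev's inequality, $(S_n-L_{n,k})/n\to-\theta$ in probability. It follows from~\eqref{eq:key} that the probability in~\eqref{eq:claim} tends to $1$.

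In both cases the limit is at least $Q(b)$, which proves~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Enumerate the functions
\[
g=1+t\Big(\phi-\int\phi\,\dd P^*\Big),
\]
starting with $t=0$. Here $t\in[-\frac14,\frac14]$ is rational, and $\phi$ is the sine or cosine of a linear form in $(u,h)$ with rational coefficients.

If $R\ne P^*$, their characteristic functions differ at a rational point. So $\Delta=\int\phi\,\dd R-\int\phi\,\dd P^*\ne0$ for some such $\phi$. Since $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$, we get $\int\log g\,\dd R\ge t\Delta-4t^2$. This is positive for small $t$ of the same sign as $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
If $\|x\|^2\le n^{1/4}$, the claim follows from~\eqref{eq:J} and $r_n\ge1$.

Otherwise, bound $r_n$ below by its second term. With $U=Gx+BZ$ and $n\ge2$,
\begin{align}
i(x)-\log r_n(U)
&\le\ell(H)-\tfrac12\|Z\|^2+\tfrac1{2n}\|U\|^2+(1+\tfrac d2)\log n\label{eq:p1}\\
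&\le i(0)+Tn_t+(1+\tfrac d2)\log n\label{eq:p2}\\
&\le i(0)+\tfrac a2\|x\|^2,\label{eq:p3}
\end{align}
where
\begin{itemize}
\item \eqref{eq:p1} is from~\eqref{eq:i};
\item \eqref{eq:p2} holds because~\eqref{eq:Ubound} and $\|x\|^2\le nTP$ give $\frac1{2n}\|U\|^2\le Tn_t+\frac12\|BZ\|^2$, while $i(0)=\ell(H)+\frac12\|BZ\|^2-\frac12\|Z\|^2$;
\item \eqref{eq:p3} holds as soon as $Tn_t+(1+\frac d2)\log n\le\frac a2n^{1/4}$.
\end{itemize}
Finally, $i(0)=TC-\frac a2TP+J(0)$ by~\eqref{eq:J}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Evaluating the dispersion}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $X$ be distributed according to a caid. We compute $\Var i(X)$ in two ways. Conditioning on $X$ and using~\eqref{eq:J},
\begin{equation}\label{eq:var1}
\Var i(X)=\E v(X)+\tfrac{a^2}4\Var\|X\|^2.
\end{equation}
Now condition on $H$. Both $U$ and $Z$ are then standard Gaussian, by Lemma~\ref{lem:caid}, so $\E[i(X)\mid H]=\ell(H)$. In the expansion
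\[
\|U\|^2=\|GX\|^2+2\langle GX,BZ\rangle+\|BZ\|^2,
\]
the first term is independent of $Z$ and the second is odd in $Z$. Hence $\Cov(\|U\|^2,\|Z\|^2\mid H)=2T\tr B^2$. By~\eqref{eq:i}, $\Var(i(X)\mid H)=d-T\tr B^2$, whose mean is $aTP$. Therefore
\begin{equation}\label{eq:var2}
\Var i(X)=\Var\ell(H)+aTP.
\end{equation}
Comparing~\eqref{eq:var1} with~\eqref{eq:var2} gives~\eqref{eq:formula}.

For the last assertion we follow the argument of~\cite[Theorem~6]{CP}. By Lemma~\ref{lem:caid}, $hX+Z$ and $hX^*+Z$ have the same law for $P_H$-almost every $h$. Dividing by the characteristic function of $Z$, so do $hX$ and $hX^*$. The set of $h$ with this property is closed, so it contains the support of $P_H$.

That support is invariant under $h\mapsto h\Theta$ and contains a matrix of rank at least two. So it contains an $h$ whose row space includes any two prescribed coordinate vectors. The corresponding two rows of $X$ are a linear function of $hX$, and thus have the same joint law as those rows of $X^*$. The entries of $X$ are therefore pairwise independent $\matn(0,s)$, and $\Var\|X\|^2=2n_tTs^2=2TP^2/n_t$.
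\end{proof}

\begin{remark}
In the notation of~\cite[Theorem~2]{CP}, one has $\eta_2=\frac12n_t^2a^2$ and $\sum_i\E[V_{AWGN}(s\Lambda_i^2)]+s^2\eta_1=aP$. These identities turn~\eqref{eq:formula} into the expressions given there.
\end{remark}

\section{Discussion}\label{sec:disc}

Table~\ref{tab:compare} lists what replaces each step of the original proof. Two observations account for most of the saving. First, the coding theorem needs only qualitative facts about the variance $v$: it is continuous, bounded away from zero, and controlled by the envelope of Lemma~\ref{lem:clt}. Second, a codeword with the wrong empirical distribution only has to lose some positive multiple of $n$, not the optimal one. A bounded perturbation of $P^*$ achieves that, and it needs no moment estimates.

\begin{table}[ht]
\centering
\caption{The steps of the two proofs}\label{tab:compare}
\begin{tabular}{|p{0.19\textwidth}|p{0.41\textwidth}|p{0.29\textwidth}|}
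\hline
Step & In \cite{CP} & Here\\
\hline\hline
Optimal inputs & Structure theorem (Theorem 6) & Output is $P^*$ (Lemma~\ref{lem:caid})\\
\hline
Normal limit & Exact variance, Haar moments and Berry--Esseen ratio (Proposition 8, Lemmas 9 and 13) & Envelope and Lindeberg's condition (Lemma~\ref{lem:clt})\\
\hline
Achievability & $\kappa\beta$ bound with rescaled inputs (Lemmas 14, 17 and 18) & Feinstein's bound on a shell (Theorem~\ref{thm:ach})\\
\hline
Codewords of low variance & Variance-constrained capacity and moments of its optimal output (Lemmas 20 and 21) & Bounded perturbations (Lemma~\ref{lem:tilt})\\
\hline
High peaks & Excluded by hypothesis & Replaced by zero (Lemma~\ref{lem:peak})\\
\hline
\end{tabular}
\end{table}

A reader who wants only the peak-constrained statement of~\cite{CP} can skip Lemma~\ref{lem:peak} and take $r_n\equiv1$ and $\bar x=x$. Indeed, that constraint is precisely the hypothesis in Part~3 of Lemma~\ref{lem:clt}. Lemma~\ref{lem:peak} explains why it can be dropped. A block of energy $\|x\|^2$ uses up power worth $\frac a2\|x\|^2$ nats, yet against the wide Gaussian component it gains only $O(\log n)$ nats over the zero input.

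As in~\cite{CP}, the compactness step gives no rate for the $o(\sqrt n)$ remainder. We have also not addressed the supremum in~\eqref{eq:formula} for fading of rank one, which~\cite{CP} determines in those dimensions where full-rate orthogonal designs exist.

\begin{thebibliography}{99}

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp.~689--723.

\bibitem{Hayashi}
M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{Telatar}
E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, 1999.

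\bibitem{PV}
Y.~Polyanskiy and S.~Verd\'u, ``Scalar coherent fading channel: dispersion analysis,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011, pp.~2959--2963.

\bibitem{CP}
A.~Collins and Y.~Polyanskiy, ``Coherent multiple-antenna block-fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019. Results are numbered as in arXiv:1704.06962.

\bibitem{KV}
V.~Kostina and S.~Verd\'u, ``Channels with cost constraints: strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015. arXiv:1401.5124.

\bibitem{Feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, 1954.

\bibitem{Thomasian}
A.~J. Thomasian, ``Error bounds for continuous channels,'' in \emph{Proc. Fourth London Symp. Inf. Theory}, 1961.

\bibitem{Wolfowitz}
J.~Wolfowitz, ``Notes on a general strong converse,'' \emph{Information and Control}, vol.~12, 1968.

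\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968, ch.~7.

\bibitem{YCDPP}
W.~Yang, A.~Collins, G.~Durisi, Y.~Polyanskiy, and H.~V. Poor, ``Beta-beta bounds: finite-blocklength analog of the golden formula,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1706.05972.

\bibitem{TT}
M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013. arXiv:1212.3689.

\bibitem{LM}
A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025, ch.~4.

\bibitem{Billingsley}
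P.~Billingsley, \emph{Probability and Measure}, 3rd ed. Wiley, 1995.

\end{thebibliography}

\end{document}
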